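# Quantum Hair Determines the Interior of Gravastars and Compact Stars

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the quantum hair induced by the photon loop outside a static spherical star, without expanding in the curvature or the compactness. For stars made of finitely many analytic layers and coupled to the photon only through gravity, we prove that the corrected metric on any exterior interval of radii, however distant, determines the conformal geometry of the whole interior. It therefore fixes the equation of state of a shell-free perfect-fluid star and all parameters of a dark energy star, and it never coincides with the corrected metric of a black hole. The leading hair decays as $r^{-5}$, and we obtain its coefficient in closed form for dark energy stars of any compactness. The $r^{-3}$ hair reported earlier for these objects is cancelled by their shell. Finally, we show that the photon sphere of an ultracompact dark energy star is strictly larger than that of a black hole of equal mass.

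## 1 Introduction

Birkhoff's theorem hides the interior of a spherical body from anyone who measures only the classical metric around it. This is an obstacle to testing horizonless alternatives to black holes, such as gravastars [1, 2] and dark energy stars [3]. Loops of massless fields evade the theorem, because the vacuum outside a body depends on the geometry inside it. The resulting dependence of the exterior metric on the source is known as quantum hair.

Most results on this hair come from the non-local effective action at second order in curvature [4]. Satz, Mazzitelli and Alvarez [5] found that subleading terms in the vacuum polarization depend on the structure of a Newtonian star. Calmet, Casadio, Hsu and Kuipers [6] showed that the $r^{-5}$ term of the metric distinguishes nested dust balls, and further examples appear in [7]. Perrucci, Kuipers and Casadio [8] applied the method to dark energy stars and reported a dependence on the equation of state at order $r^{-3}$. All these calculations are linear in the compactness, which is of order one for a black hole mimicker.

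Less is known at finite compactness. Anderson and Fabbri [9] wrote the difference between a star and a black hole as a mode sum. They found that the leading $r^{-5}$ stress tensor of a minimal or conformal scalar carries no hair, and they expected the same for spins $1/2$ and $1$. Spin $1/2$ was treated in [10]. Recently, Arrechea et al. [11] computed the scalar stress tensor of an empty thin shell numerically, and saw it approach the black hole value as the shell shrinks. To our knowledge, it has remained open how much of a strongly gravitating interior is recorded in the hair.

In this work we answer that question for the photon, the only field other than the graviton that is known to be massless and long-ranged. We treat its loop to all orders in the curvature and prove that two layered stars have the same hair if and only if they have the same optical geometry. The hair thus encodes an entire function, and not merely one parameter of the equation of state. We also determine its leading term exactly, which confirms the expectation of [9] for spin 1 and corrects the $r^{-3}$ result of [8]. Other loops, including that of the graviton, are treated only at the linear order used in [8].

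Section 2 describes the stars and Section 3 derives the one-loop equations. Section 4 contains the uniqueness proof and the calculation of the leading hair. Lensing is discussed in Section 5, and the limitations of the analysis in Section 6.

## 2 Layered stars and dark energy stars

We set $G_N=c=1$, so that $\hbar=l_p^2$, and write
$$
ds^2=f\,dt^2-\frac{dr^2}{g}-r^2d\Omega^2=f\left(dt^2-dx^2-a^2d\Omega^2\right), \tag{2.1}
$$
with $g=1-2m/r$, $dx=dr/\sqrt{fg}$ and $a=r/\sqrt f$. The bracket is the optical metric, and we call $a(x)$ the optical radius. A prime always denotes $d/dx$.

Let $\rho$, $p$ and $p_\perp$ be the density and the radial and tangential pressures. The Einstein equations
$$
\partial_r m=4\pi r^2\rho,\qquad \partial_r\ln f=\frac{2(m+4\pi r^3p)}{r^2g} \tag{2.2}
$$
imply
$$
a'=\frac{1-3m/r-4\pi r^2p}{\sqrt g},\qquad (r^2)''=2f-8\pi r^2f(\rho-p). \tag{2.3}
$$

By a *star* we mean a solution with a smooth centre that is Schwarzschild, with mass $M>0$, outside a radius $R_s>2M$. The functions $f$ and $g$ are positive and piecewise smooth, and $f$ is continuous. Thin shells are allowed, and their surface densities are included in $\rho$. The compactness is $C=2M/R_s$.

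We fix $x=r+2M\ln(r/2M-1)$ in the exterior. The surface is at $x_s$, and the centre is at a finite $x_c$. We extend $a$ by zero to $x\le x_c$. The optical radius $a_B$ of a black hole is instead positive and analytic on the whole real line.

A star is *layered* if $[x_c,x_s]$ consists of finitely many closed intervals on each of which $a$ is real analytic. This class contains the gravastars of [1, 2]. It also contains the dark energy stars of [3, 8], whose interior has constant density, $p=\omega\rho$, and
$$
g=1-\zeta,\qquad f=(1-C)\left(\frac{1-\zeta}{1-kC}\right)^{n},\qquad \zeta=kC\frac{r^2}{R_s^2},\qquad n=-\frac{1+3\omega}{2}. \tag{2.4}
$$
Here $0<k\le1$ and $\omega<-1/3$, so that $n>0$. The gravastar has $\omega=-1$. The junction conditions fix the density and pressure of the shell at $R_s$, and imposing an equation of state on the shell selects a subfamily.

## 3 One-loop field equations

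As in the effective action of [8], the quantum field interacts with the star only through the metric. We take it in the static vacuum, which for a black hole is the Boulware state. The *one-loop metric* is the solution of the semiclassical Einstein equations to order $l_p^2$, with fixed ADM mass and $f\to1$ at infinity.

### 3.1 Photon modes

Put $U=a^{-2}$ and $L=\ell(\ell+1)$ with $\ell\ge1$. An axial mode has the potential $L^{-1/2}\psi(t,x)\star dY_{\ell m}$, where $\star$ is the Hodge dual on the unit sphere. Its action is
$$
\frac12\int dt\,dx\left(\dot\psi^2-\psi'^2-LU\psi^2\right). \tag{3.1}
$$
Its squared field components, integrated over the unit sphere, are
$$
B_r^2=\frac{L\psi^2}{r^4},\qquad E_\perp^2=\frac{\dot\psi^2}{r^2f},\qquad B_\perp^2=\frac{\psi'^2}{r^2f}. \tag{3.2}
$$
The polar modes are the electromagnetic duals of these. They contribute equally to the Maxwell stress tensor
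$$
p_\perp=\tfrac12(E_r^2+B_r^2),\qquad p=\tfrac12(E_\perp^2+B_\perp^2)-p_\perp,\qquad \rho=p+2p_\perp. \tag{3.3}
$$

At Euclidean frequency $\kappa>0$ the mode equation reads
$$
\psi''=V\psi,\qquad V=\kappa^2+LU, \tag{3.4}
$$
with $\psi$ and $\psi'$ continuous across shells. Let $u$ be the solution that behaves as $(x-x_c)^{\ell+1}$ at the centre, or as $e^{\kappa x}$ at the horizon. Let $q$ be the solution that decays at infinity. Since $V>0$, both can be taken positive, and
$$
y=u'/u>0,\qquad z=-q'/q>0,\qquad W=u'q-uq'=uq\,(y+z).
$$
The Euclidean two-point function of $\psi$ is
$$
\frac{l_p^2}{\pi}\int_0^\infty d\kappa\,\cos\kappa(\tau-\tilde\tau)\,G(x,\tilde x),\qquad G=\frac{u(x_<)\,q(x_>)}{W}. \tag{3.5}
$$

We will use one estimate repeatedly. Set $\nu=\kappa+\ell$. On any compact interval where $a>0$, there are constants $c_\pm>0$, independent of $\ell$ and $\kappa$, such that
$$
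c_-\nu\le y\le c_+\nu,\qquad c_-\nu\le z\le c_+\nu,\qquad z\ge\kappa. \tag{3.6}
$$
To see this, enlarge the interval by a small length $d$ on each side. On the larger interval, $b_-^2\nu^2\le V\le b_+^2\nu^2$ for some $b_\pm>0$. Comparing the Riccati equation $y'=V-y^2$ with the same equation at constant $V$ gives
$$
b_-\nu\tanh(b_-\nu d)\le y\le b_+\nu\coth(b_+\nu d),
$$
and $\nu\ge1$ yields the claim. The function $z$ obeys the same equation with $x$ reversed. For $z$ we may also use $V\ge\kappa^2$ and let $d\to\infty$, which gives $z\ge\kappa$.

### 3.2 The difference between two objects

Following the method of [9], we compare two objects of equal mass and write $\Delta X=X_1-X_2$. In their common exterior they share the function $q$. Hence $\Delta G=\mathcal R\,q(x)q(\tilde x)$, where
$$
\mathcal R=-\frac{w}{W_1W_2},\qquad w=u_1'u_2-u_1u_2',\qquad w'=L(U_1-U_2)\,u_1u_2. \tag{3.7}
$$
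The value of $w$ entering $\mathcal R$ is its constant exterior value. On the diagonal we have $\mathcal Rq^2=(y_1+z)^{-1}-(y_2+z)^{-1}$. For exterior points $x\ge x_0$ it follows that
$$
|\mathcal R|\,q(x)^2\le\frac1{z(x_0)}\exp\left(-2\int_{x_0}^x z\,dx\right). \tag{3.8}
$$
By (3.6), the function
$$
\mathcal H(r)=\sum_{\ell\ge1}(2\ell+1)L\int_0^\infty d\kappa\;\mathcal R\,q^2 \tag{3.9}
$$
and its derivatives converge exponentially fast at every point of the common open exterior.

The subtraction terms that renormalize the stress tensor are local [12]. They cancel in the difference, as does the trace anomaly, so we may insert $\Delta G$ directly in (3.2) and (3.3). The term $\dot\psi^2$ becomes $-\kappa^2\mathcal Rq^2$. The radial pressure then involves $q'^2-Vq^2$, which equals $L\int_x^\infty U'q^2dx$ by (3.4). We obtain
$$
\Delta p_\perp=\frac{l_p^2\,\mathcal H}{4\pi^2r^4},\qquad
\Delta p=\frac{l_p^2}{4\pi^2r^2f}\int_r^\infty\mathcal H\,\partial_rU\,dr,\qquad
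\Delta\rho=\Delta p+2\Delta p_\perp. \tag{3.10}
$$
The difference of the one-loop metrics follows from (2.2):
$$
\Delta m=-4\pi\int_r^\infty r^2\Delta\rho\,dr,\qquad \Delta g=-\frac{2\Delta m}{r},\qquad
\partial_r\frac{\Delta f}{f}=\frac{2\Delta m}{r^2f^2}+\frac{8\pi r\,\Delta p}{f}. \tag{3.11}
$$
These formulas are exact in the compactness.

## 4 Quantum hair at arbitrary compactness

### 4.1 Uniqueness of the interior

The sum (3.9) compresses all multipoles and frequencies into a single function, and its terms can have either sign. Our main result is that no information is lost in this sum.

> *Consider two layered stars of equal mass, or a layered star and a black hole of equal mass. Their one-loop metrics agree on some open interval of the common exterior if and only if $a_1(x)=a_2(x)$ for all $x$.*

If $a_1=a_2$, then $\mathcal R=0$ and the metrics agree. Conversely, suppose that the metrics agree near a radius $r_0$, with optical coordinate $x_0$. Their Einstein tensors then agree, so $\mathcal H=0$ near $r_0$. We normalize $q(x_0)=1$, assume $a_1\not\equiv a_2$, and derive a contradiction in three steps. The first step looks at the outermost layer where the objects differ, as in the inverse conductivity problem [13]. The last adapts the argument behind Pringsheim's theorem on power series with positive coefficients [14].

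**The high modes have a common sign.** Let $x_*$ be the supremum of the set where $a_1\ne a_2$. The common value $a_1(x_*)=a_2(x_*)$ is positive, since otherwise both functions would vanish for all $x\le x_*$.

Both functions are analytic on a closed interval ending at $x_*$, so their difference has a strict sign just below $x_*$. After relabelling the objects if necessary, we can choose $d>0$ and $x_1=x_*-2d$ such that $U_1$ and $U_2$ are finite and $U_1>U_2$ on $[x_1,x_*)$.

Put $\Pi=u_1(x_1)u_2(x_1)$ and apply (3.6) to both objects on $[x_1,x_0]$. This gives $w(x_1)\ge-c_+\nu\,\Pi$, and $u_1u_2\ge\Pi\,e^{2c_-\nu d}$ on $[x_*-d,x_*]$. Integrating (3.7), we find
$$
\frac{w(x_0)}{\Pi}\ge-c_+\nu+e^{2c_-\nu d}\int_{x_*-d}^{x_*}(U_1-U_2)\,dx. \tag{4.1}
$$
The right-hand side exceeds 1 for all $\nu\ge\nu_0$, for some $\nu_0$. Moreover,
$$
W_1W_2\le4c_+^2\nu^2\,\Pi\,e^{2c_+\nu(x_0-x_1)}.
$$
Hence there is a constant $K$ such that
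$$
\mathcal R\le-e^{-K\nu}\qquad\text{whenever }\nu\ge\nu_0. \tag{4.2}
$$

**The Schwarzschild modes have positive Taylor coefficients.** Continue $q$ from the common exterior to all $r>2M$ as a solution $q_B$ of the Schwarzschild mode equation. This is an auxiliary function, which need not equal the physical mode inside a star. With $s=r_0-r$ and $P=-q_B'$, equation (3.4) becomes
$$
\partial_sq_B=\frac Pf,\qquad \partial_sP=\left(\frac{\kappa^2}{f}+\frac{L}{r^2}\right)q_B, \tag{4.3}
$$
where
$$
\frac1f=1+\frac{2M}{r_0-2M-s},\qquad \frac1{r^2}=\frac1{(r_0-s)^2}.
$$
These two functions are analytic for $|s|<r_0-2M$ and have positive Taylor coefficients. The initial values of $q_B$ and $P$ are positive as well. The solution of the linear system is analytic in the same disc, and its recursion produces only positive coefficients. Therefore
$$
q_B^2=\sum_{j\ge0}e_j(\ell,\kappa)\,s^j,\qquad e_j>0,\qquad |s|<r_0-2M. \tag{4.4}
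$$

**The low modes cannot cancel the high modes.** Define $\mathcal H_\pm$ by (3.9), with $q$ replaced by $q_B$ and $\mathcal R$ replaced by $\max(\pm\mathcal R,0)$. By (4.4) and Tonelli's theorem, each of $\mathcal H_\pm$ equals a power series in $s$ with non-negative coefficients on $0\le s<r_0-2M$. The value $+\infty$ is allowed here.

For small $s$ both series are finite, and they are equal because $\mathcal H=0$. Their coefficients are therefore equal, and $\mathcal H_+=\mathcal H_-$ for all $2M<r\le r_0$.

By (4.2), only modes with $\nu<\nu_0$ contribute to $\mathcal H_+$. For these modes $\mathcal R$ is bounded by (3.8), and $q_B$ is bounded at each $r>2M$ by (3.6) applied to the black hole. Thus $\mathcal H_+$ is finite for all $2M<r\le r_0$.

On the other hand, $z\ge\kappa$ gives $q_B\ge e^{\kappa(x_0-x)}$ for $x\le x_0$. Keeping only $\ell=1$, we get
$$
\mathcal H_-\ge6\int_{\nu_0}^\infty d\kappa\;e^{-K(\kappa+1)+2\kappa(x_0-x)}. \tag{4.5}
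$$
This is infinite once $2(x_0-x)\ge K$. That happens at some $r>2M$, because $x\to-\infty$ as $r\to2M$. We have reached a contradiction, which completes the proof.

The argument needs no energy condition and no bound on the compactness. Analyticity served only to give $a_1-a_2$ a sign just below $x_*$. Since $a_B$ never vanishes, it follows that *no layered star has the one-loop metric of a black hole on any interval of radii*.

### 4.2 Recovering the equation of state

The optical radius fixes the metric up to the conformal factor $f=v^{-2}$. Transforming the Ricci tensor of the optical metric gives
$$
8\pi f\,(p-p_\perp)=\frac2v\left(v''-\frac{a'}{a}v'\right)-\frac{aa''+1-a'^2}{a^2}. \tag{4.6}
$$
For a perfect fluid the left-hand side vanishes. Once $a$ is known, this is a linear second-order equation for $v$. In the absence of thin shells, $v$ and $v'$ are continuous, and the exterior supplies their initial values. Thus $f$ and $r=a\sqrt f$ are determined everywhere, and (2.2) gives $\rho$ and $p$.

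> *Among layered perfect-fluid stars without thin shells, the hair determines $\rho(r)$ and $p(r)$, and hence the equation of state over the whole range realized in the star.*

Dark energy stars have a shell and are generally anisotropic, so they need a separate argument. Their interior $a$ is analytic and vanishes at the centre. It therefore cannot agree with $a_B$ on any interval, and this identifies $x_s$ and $R_s$. From (2.3) and (2.4),
$$
a^2=\frac{a_0^2\,\zeta}{(1-\zeta)^{n}},\qquad a'=\sqrt{1-\zeta}+\frac{n\zeta}{\sqrt{1-\zeta}}, \tag{4.7}
$$
with a constant $a_0>0$.

As $\zeta$ runs over $(0,1)$, these equations define $a'$ as an analytic function of $a\in(0,\infty)$. That function is fixed by the portion realized inside the star. At large $a$ it behaves as $n\,(a/a_0)^{1/n}$, which determines $n$ and $a_0$. The value $a(x_s)$ then determines the surface value $\zeta=kC$.

> *Among dark energy stars of given mass, the hair determines all three parameters $R_s$, $k$ and $\omega$.*

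### 4.3 The leading term

From now on, object 1 is any star, layered or not, and object 2 is the black hole. For $\ell=1$ and $\kappa=0$, the exterior solutions of (3.4) are $r^2$ and
$$
q_0=3r^2\int_r^\infty\frac{dr}{r^4f}=\frac3r\,Q\!\left(\frac{2M}r\right),\qquad Q(C)=-\frac{\ln(1-C)+C+C^2/2}{C^3}. \tag{4.8}
$$
Their Wronskian is 3, and $q_0\sim1/r$ at infinity. The static solution $\psi_0$ that is regular at the centre is positive and increasing. We can therefore normalize it so that
$$
\psi_0=r^2+2\chi\,q_0\qquad(r\ge R_s). \tag{4.9}
$$
The constant $\chi$ is the dipole polarizability of the geometry. Static response coefficients of this kind also govern the self-force on a charge [15].

To find the decay of $\mathcal H$, note that $x^2U=1+(4M/r)\ln(r/2M)+O(1/r)$. We can thus choose an exterior point $x_0>0$ beyond which $U\ge x^{-2}$. In that region the function $x^{-\ell}q'+\ell x^{-\ell-1}q$ has derivative $x^{-\ell}(V-L/x^2)q\ge0$ and tends to zero. It is therefore non-positive, which means $z\ge\ell/x$.

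In (3.8) we use $z\ge\ell/x$ on $[x_0,x/2]$ and $z\ge\kappa$ on $[x/2,x]$. This gives
$$
|\mathcal R|\,q^2\le\frac{x_0}{\ell}\left(\frac{2x_0}{x}\right)^{2\ell}e^{-\kappa x}\qquad(x\ge2x_0). \tag{4.10}
$$
The modes with $\ell\ge2$ therefore contribute $O(x^{-5})$ to $\mathcal H$ in total.

For $\ell=1$ we normalize $q=h\bar q$, where $\bar q=e^{-\kappa x}(\kappa+1/x)$ is the flat-space mode and
$$
h(x)=1+\int_x^\infty d\xi\;\eta(\xi)\,h(\xi)\int_x^\xi\frac{\bar q(\xi)^2}{\bar q(\tilde\xi)^2}\,d\tilde\xi,\qquad \eta=2U-\frac2{x^2}=O\!\left(\frac{\ln x}{x^3}\right). \tag{4.11}
$$
Since $\bar q$ decreases, the kernel is bounded by the integrable function $\xi\,\eta(\xi)$. The Volterra iteration thus converges uniformly for $\kappa\ge0$ and $x\ge x_0$. It follows that $h\to1$ at infinity uniformly in $\kappa$, and that $(q,q')\to(q_0,q_0')$ at fixed $x$ as $\kappa\to0$.

The solutions $u_i$ obey analogous Volterra equations, because $U-(x-x_c)^{-2}$ is bounded at the centre and $U$ decays exponentially at the horizon. Up to normalization they tend to $\psi_0$ and $r^2$, together with their derivatives. In this limit $w=-6\chi$ and $W_1=W_2=3$, so $\mathcal R\to2\chi/3$.

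We now set $\kappa=t/x$. The bound (4.10) justifies dominated convergence, and
$$
\lim_{r\to\infty}r^3\mathcal H=6\cdot\frac{2\chi}{3}\int_0^\infty(1+t)^2e^{-2t}dt=5\chi. \tag{4.12}
$$
Equations (3.10) and (3.11) then give
$$
(\Delta\rho,\Delta p,\Delta p_\perp)=\frac{l_p^2\,\chi}{4\pi^2r^7}\,(8,-2,5)+o(r^{-7}), \tag{4.13}
$$
$$
\boxed{\;\Delta f=\frac{8\,l_p^2\,\chi}{5\pi r^5}+o(r^{-5}),\qquad \Delta g=\frac{4\,l_p^2\,\chi}{\pi r^5}+o(r^{-5}).\;} \tag{4.14}
$$
The energy density agrees with the flat-space Casimir–Polder result for a particle with equal electric and magnetic polarizabilities [16]. All terms of the metric that decay more slowly than $r^{-5}$ are common to stars and black holes. In particular, a black hole in the Boulware state has the same $r^{-3}$ correction as a star, as was known for minimal and conformal scalars [9].

The coefficient can be expressed through the matter. By (2.3), the quantity $r^2\psi_0'-(r^2)'\psi_0$ has derivative $8\pi r^2f(\rho-p)\psi_0$. It vanishes at the centre and equals $-6\chi$ outside. With $dV$ the proper volume element, this yields
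$$
\chi=-\frac13\int(\rho-p)\,\psi_0\sqrt f\,dV. \tag{4.15}
$$
Suppose that $\rho\ge p$, with strict inequality somewhere. Combining (4.15) with $\psi_0(R_s)>0$, we find
$$
0<-\chi<\frac{R_s^3}{6\,Q(C)}. \tag{4.16}
$$
For such matter the $r^{-5}$ hair never vanishes, and it is always attractive.

### 4.4 Dark energy stars

In the interior (2.4), the static dipole equation is
$$
(1-\zeta)\,r^2\partial_r^2\psi_0-(n+1)\,\zeta\,r\partial_r\psi_0=2\psi_0.
$$
Writing $\psi_0\propto r^2F$ with $F=\sum_jF_j\zeta^j$ gives $F_{j+1}/F_j=(j+\lambda)/(j+5/2)$, where $\lambda=3(1-\omega)/4$. Hence
$$
F(\zeta)={}_2F_1\!\left(1,\lambda;\tfrac52;\zeta\right).
$$
Define
$$
N=\sqrt{(1-C)(1-kC)}\;\Big(1+\zeta\,\partial_\zeta\ln F\Big)_{\zeta=kC}-(1-C), \tag{4.17}
$$
which is positive because $k\le1$. Continuity of $\sqrt g\,\partial_r\ln\psi_0$ at the shell requires $N=-3\chi/(R_s^3+6Q\chi)$, with $Q=Q(C)$. We conclude that
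$$
\boxed{\;\chi=-\frac{R_s^3}{3}\,\frac{N}{1+2\,Q(C)\,N}\;} \tag{4.18}
$$
for every $0<C<1$.

At fixed $M$, $R_s$ and $k$, this coefficient is strictly monotonic in $\omega$. Indeed, $\zeta\partial_\zeta\ln F$ is the mean of $j$ with the positive weights $F_j\zeta^j$. Its derivative with respect to $\lambda$ is the covariance of $j$ and $\sum_{i<j}(i+\lambda)^{-1}$. Both quantities increase with $j$, so the covariance is positive. Thus $|\chi|$ grows as $\omega$ decreases.

For small compactness, (4.18) reduces to
$$
\chi=-\frac{MR_s^2}{15}\,(5-2k-3k\omega)\,\big[1+O(C)\big]. \tag{4.19}
$$
In the black hole limit $\epsilon=1-C\to0$ at fixed $k<1$, it vanishes as $\sqrt\epsilon$. The gravastar with $k=1$ behaves differently. In that case $F=3\zeta^{-3/2}(\operatorname{artanh}\sqrt\zeta-\sqrt\zeta)$ and $N=\frac32\,[1/F(C)-\epsilon]$, so that
$$
\chi\sim-\frac{8M^3}{9\ln(1/\epsilon)}. \tag{4.20}
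$$
Its hair disappears only logarithmically, and asymptotically reaches two thirds of the bound (4.16). Similar logarithms are known for tidal Love numbers [17]. The rate at which a horizonless vacuum approaches the black hole one, observed to be fast for the empty shell in [11], thus depends on the interior.

### 4.5 Comparison with the effective action

At first order in $M$ we can check (4.14) independently, and also include the other loops of [8]. Let $\alpha,\beta,\gamma$ be the non-local coefficients used there, and put $\bar\alpha=\alpha-\gamma$ and $A=\alpha+\beta+3\gamma$. To quadratic order about flat space the non-local action is
$$
\Gamma_{NL}=-l_p^2\int d^4x\left[\bar\alpha\,R\ln\frac{\Box}{\mu^2}R+(A-\bar\alpha)\,R_{\mu\nu}\ln\frac{\Box}{\mu^2}R^{\mu\nu}\right]. \tag{4.21}
$$
On static functions, the logarithm has the kernel $-1/(2\pi|\mathbf r-\tilde{\mathbf r}|^3)$ at separated points [5].

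We evaluate (4.21) on the classical field of the star and an exterior test mass $m_0$. The cross term is the interaction energy $m_0\,\delta f/2$, where $\delta f$ is the correction to the classical metric. Averaging the kernel over angles gives
$$
\delta f=-\frac{128\pi l_p^2}{r}\int\frac{A\rho-\bar\alpha\,(p+2p_\perp)}{r^2-\tilde r^2}\,d\tilde V. \tag{4.22}
$$
Inserting only the core of a dark energy star reproduces the result of [8], whose leading term is $-128\pi l_p^2\,kM(A-3\omega\bar\alpha)/r^3$.

The core alone is not a conserved source, however. At this order the shell has mass $(1-k)M$ and surface pressure $-\omega\rho R_s/2$, and both contribute to (4.22). For the complete source, conservation reads $\partial_r(r^3p)=r^2(p+2p_\perp)$. It implies von Laue's identity $\int(p+2p_\perp)\,dV=0$, as well as $\int r^2(p+2p_\perp)\,dV=-2\int r^2p\,dV$. Therefore
$$
\delta f=-128\pi l_p^2\left[\frac{AM}{r^3}+\frac1{r^5}\int\tilde r^2\,(A\rho+2\bar\alpha p)\,d\tilde V+O(r^{-7})\right]. \tag{4.23}
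$$

The dependence on $\omega$ and $k$ cancels at order $r^{-3}$ for all values of $\alpha,\beta,\gamma$, including those of the graviton. It first appears at order $r^{-5}$, where the integral equals $MR_s^2\,[A(5-2k)+6\bar\alpha k\omega]/5$.

For the photon, the coefficients tabulated in [8] give $A=-2\bar\alpha=1/(240\pi^2)$. The $r^{-5}$ coefficient in (4.23) is then
$$
-\frac{8\,l_p^2}{15\pi}\int r^2(\rho-p)\,dV.
$$
This is precisely the weak-field limit of (4.14) and (4.15).

## 5 Lensing observables

As in [8], we let light follow null geodesics of the corrected metric.

### 5.1 Photon sphere

At $r=3M$ one has $R_s/r>2/3$, so the large-distance expansion is not reliable there. The exact formulas nevertheless fix the sign of the effect.

Consider a star with $R_s<3M$ whose interior satisfies $p\le0$ and $m/r\le M/R_s$. Every dark energy star (2.4) meets the last two conditions. The function $\Phi(t)=(1-3t)/\sqrt{1-2t}$ is strictly decreasing for $t<1/2$. Let $r_B(x)$ be the area radius of the black hole. For $x_c<x<x_s$, equation (2.3) gives
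$$
a'\ge\Phi(m/r)\ge\Phi(M/R_s)>\Phi(M/r_B)=a_B'. \tag{5.1}
$$
Since $a=a_B$ at the surface, we have $a<a_B$ and $U_1>U_2$ throughout the interior.

The Wronskian $w$ vanishes at the centre, so (3.7) gives $\mathcal R<0$ for every mode. Hence $\mathcal H<0$ at all exterior radii. For $r>3M$ we also have $\partial_rU<0$, and (3.10) gives $\Delta p>0$ for $r\ge3M$.

Moreover $\partial_r\mathcal H>0$, because each $q$ decreases. An integration by parts yields
$$
\Delta p+\Delta p_\perp=-\frac{l_p^2}{4\pi^2r^2f}\int_r^\infty U\,\partial_r\mathcal H\,dr<0. \tag{5.2}
$$
Adding $\Delta p_\perp<0$ shows that $\Delta\rho<0$, and therefore $\Delta m>0$. By (3.11), $\Delta f/f$ increases to zero on $r\ge3M$, so $\Delta f(3M)<0$.

The photon sphere $r_p$ is located at $a'=0$, that is, at $r=3m+4\pi r^3p$. The critical impact parameter $b_c$ is the value of $a$ there. To first order in $l_p^2$ we find
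$$
\Delta r_p=\big(3\Delta m+4\pi r^3\Delta p\big)_{r=3M}>0,\qquad \frac{\Delta b_c}{b_c}=-\frac32\,\Delta f(3M)>0. \tag{5.3}
$$
Both are strictly larger than for a black hole of the same mass, for all allowed $k$ and $\omega$ and all $2M<R_s<3M$.

### 5.2 Deflection of light

A ray with impact parameter $b$ obeys $d\phi=b\,dx/(a\sqrt{a^2-b^2})$. With $a=b/\sin\vartheta$, the deflection angle becomes
$$
\hat\phi=2\int_0^{\pi/2}\left(\frac1{a'}-1\right)d\vartheta. \tag{5.4}
$$
At large radius, (2.3) and (4.13) give
$$
\Delta a'=-\frac{2\Delta m}{r}-4\pi r^2\Delta p+O(r^{-6})=\frac{6\,l_p^2\chi}{\pi r^5}+o(r^{-5}).
$$
Comparing at fixed $a$ instead of fixed $r$ changes this only by $O(r^{-6})$. Since $\int_0^{\pi/2}\sin^5\vartheta\,d\vartheta=8/15$, we obtain
$$
\Delta\hat\phi=-\frac{32\,l_p^2\,\chi}{5\pi b^5}+o(b^{-5}). \tag{5.5}
$$
Every star covered by (4.16) thus deflects distant rays more strongly than a black hole. For dark energy stars, (4.18) gives the coefficient at any compactness.

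## 6 Conclusions

We have determined exactly what the photon loop reveals about a layered star. The one-loop metric on any exterior interval fixes the optical geometry down to the centre, and it contains no other information about the interior. This suffices to recover the equation of state of a shell-free perfect fluid, to identify a dark energy star, and to exclude a black hole. The leading hair is given by (4.14) and (4.18). These formulas replace the $r^{-3}$ hair of [8] and remain valid at the compactness of a black hole mimicker.

The results at finite compactness concern the photon loop, for non-rotating objects whose matter has no direct electromagnetic coupling. We have not proved a corresponding statement for gravitons, whose fluctuations mix with those of the stellar matter. For them our result is limited to the linear formula (4.23), within the effective action used in [8].

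Uniqueness also does not imply that the reconstruction is stable against errors, and the effects are suppressed by $l_p^2/M^2$ even at the photon sphere. They are far beyond present observations. In principle, however, the exterior of a strongly gravitating star records its entire optical geometry already at first order in $\hbar$.
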